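\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\ra}{\triangleleft}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
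\newcommand{\HdR}{\mathrm H_{\mathrm{dR}}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{A noncommutative Lazard theorem for Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero. We prove that a Hopf $k$-algebra of finite Gel'fand-Kirillov dimension which is connected graded as an algebra is connected as a coalgebra. No compatibility between the grading and the coproduct is assumed. This answers a question of Brown, Gilmartin and Zhang, and extends Lazard's characterisation of unipotent groups to noncommutative Hopf algebras. It follows that these Hopf algebras are iterated Hopf Ore extensions. We also prove that every Hopf algebra structure on the enveloping algebra of a finite dimensional nilpotent Lie algebra is connected. Both results are deduced from a criterion for connectedness in terms of the de Rham cohomology of the underlying algebra. A key step is to show that the adjoint action of an involutory connected Hopf algebra of finite Gel'fand-Kirillov dimension is locally finite.
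\end{abstract}

\maketitle

\section*{Introduction}

The base field $k$ is always algebraically closed of characteristic $0$. The augmentation ideal of a Hopf algebra $H$ is written $\fm$.

\subsection{Lazard's theorem}
A Hopf algebra is \emph{connected} if its coradical is $k$. For an affine algebraic group $G$, the Hopf algebra $\cO(G)$ is connected exactly when $G$ is unipotent. Lazard \cite{La} proved that this happens as soon as $\cO(G)$ is a polynomial algebra. Thus, for commutative affine Hopf algebras, connectedness of the coalgebra can be read off from the algebra alone.

Brown, Gilmartin and Zhang \cite{BGZ} asked whether this persists without commutativity. For a Hopf algebra $H$ of finite Gel'fand-Kirillov dimension they compared two conditions:
\begin{align*}
\mathrm{(CGA)}:&\quad \text{the algebra $H$ has a grading $H=k\oplus H(1)\oplus H(2)\oplus\cdots$;}\\
\mathrm{(CCA)}:&\quad \text{the coalgebra $H$ is connected.}
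\end{align*}
They showed that (CGA) makes $H$ a noetherian Calabi-Yau domain with $S^2=\id$. They left open, as \cite[Question 0.4]{BGZ}, whether (CGA) implies (CCA).

\subsection{Connected graded algebras}
Our main result answers this question.

\begin{theorem}\label{thmA}
Let $H$ be a Hopf algebra with $\GKdim H<\infty$. If $H$ is connected graded as an algebra, then $H$ is connected as a coalgebra.
\end{theorem}

The coproduct is not assumed to respect the grading, and indeed $H$ need not admit any connected Hopf grading: take $H=\cO(G)$ with $G$ a unipotent group whose Lie algebra has no positive grading. The implication was noted in \cite{BGZ} for commutative and for cocommutative $H$. It is automatic for connected graded Hopf algebras, whose structure was determined in \cite{ZSL,LZ}.

\begin{corollary}\label{corB}
Let $H$ be as in Theorem {\rm\ref{thmA}}, with $\GKdim H=n$.
\begin{enumerate}
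\item[(1)] There is a chain of Hopf subalgebras $k=H_{(0)}\subset\cdots\subset H_{(n)}=H$ with $H_{(i)}=H_{(i-1)}[x_i;\delta_i]$ for derivations $\delta_i$.
\item[(2)] The adjoint action of $H$ is locally nilpotent. Every ideal of $H$ is polycentral, and every prime ideal is completely prime.
\item[(3)] If $n\le4$, then $H$ is isomorphic as an algebra to the enveloping algebra of a nilpotent Lie algebra.
\end{enumerate}
\end{corollary}

Part (1) says that $H$ is an iterated Hopf Ore extension in the sense of \cite{BOZZ}. This was proved for connected graded Hopf algebras by Zhou, Shen and Lu \cite{ZSL}, and for cocycle twists of unipotent groups by Brown and Gelaki \cite{BGe}. Part (3) settles the case left open after \cite[Theorem 0.5]{BGZ}; by that theorem it fails for $n=5$.

\subsection{Residually nilpotent Hopf algebras}
Let $\cN$ be the class of affine Hopf algebras $H$ such that
$$\GKdim H<\infty,\qquad S^2=\id,\qquad \textstyle\bigcap_j\fm^j=0.$$
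It contains the Hopf algebras of Theorem \ref{thmA}, the coordinate rings of connected algebraic groups, and the enveloping algebras of finite dimensional nilpotent Lie algebras. There is a version of Lazard's theorem for all its connected members, with no grading required.

\begin{theorem}\label{thmC}
Let $H\in\cN$ be connected. Then every Hopf algebra which is isomorphic to $H$ as an algebra is connected. In particular, if $\fn$ is a finite dimensional nilpotent Lie algebra, then every Hopf algebra structure on $U(\fn)$ is connected.
\end{theorem}

Lazard's theorem in characteristic $0$ is the case where $\fn$ is abelian. It is used in our proofs.

\subsection{De Rham cohomology}
One proof of Lazard's theorem runs as follows. If $G$ is connected and not solvable, then its third de Rham cohomology group is nonzero. If $G$ is solvable and not unipotent, then $\cO(G)$ has nonscalar units. We give a noncommutative form of this argument. For an algebra $R$, let $\cD(R)$ be its ring of differential operators (Definition \ref{defD}), and put
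$$\HdR^i(R):=\Ext^i_{\cD(R)}(R,R).$$

\begin{theorem}\label{thmD}
A Hopf algebra $H\in\cN$ is connected if and only if the following hold:
\begin{enumerate}
\item[(a)] every unit of $H$ is a scalar;
\item[(b)] $H$ has no factor Hopf algebra $k\Gamma$ with $\Gamma$ a nontrivial finite group;
\item[(c)] $\HdR^3(H)=0$.
\end{enumerate}
\end{theorem}

Condition (c) cannot be omitted; see Remark \ref{remSL}. To relate $\cD(H)$ to the coproduct we need the adjoint action of $H$ to be locally finite. This is deduced from the following result, applied to a dual of $H$.

\begin{theorem}\label{thmE}
Let $K$ be a connected Hopf algebra with $\GKdim K<\infty$ and $S^2=\id$. Then the adjoint action of $K$ on itself is locally finite.
\end{theorem}

The proof uses Etingof-Kazhdan dequantization. That their formal series terminate for connected Hopf algebras was observed by Etingof and Gelaki \cite[\S4]{EG}, and we apply the same observation to Yetter-Drinfeld modules.

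\subsection{}
Section \ref{sec1} sets up notation and duality. Theorem \ref{thmE} is proved in \S\ref{sec2}, and is applied in \S\ref{sec3} to the adjoint action of members of $\cN$. Theorem \ref{thmD} is proved in \S\ref{sec4}. Theorems \ref{thmA} and \ref{thmC} and Corollary \ref{corB} are proved in \S\ref{sec5}.

\section{Preliminaries}\label{sec1}

\subsection{General setup}\label{sec1.1}
We write $\Delta(h)=h_1\ot h_2$, and $K^+$ for the augmentation ideal of a Hopf algebra $K$ other than $H$. The left and right adjoint actions are
$$\ad(f)a=f_1aS(f_2),\qquad x\ra h=S(h_1)xh_2.$$
A module is \emph{locally nilpotent} if each element is killed by a power of the augmentation ideal. Ideals of finite codimension in an affine algebra are finitely generated on each side. Hence, over such an algebra, locally finite modules are closed under extensions.

Suppose that $H$ is noetherian. If $\fm$ has the Artin-Rees property, then essential extensions of locally nilpotent modules are locally nilpotent. This is the case if the Rees ring of $\fm$ is noetherian, or if $\fm$ is polycentral \cite[\S4.2]{MR}. If an adjoint action of $H$ is locally nilpotent, then every ideal is polycentral. Indeed, a nonzero ideal of a factor ring then contains a nonzero invariant, and invariants are central.

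\subsection{Connected Hopf algebras}\label{sec1.2}
Let $K$ be connected, with coradical filtration $\{K_j\}$ and associated graded algebra $\gr_cK$. We use the following results of Zhuang \cite{Zh}; see also \cite[\S4 and Lemma 5.11]{BGZ}.

If $K_1$ is finite dimensional, then $\GKdim K$ is the growth degree of $\dim K_j$. If $\GKdim K=n<\infty$, then $\gr_cK$ is a commutative polynomial algebra on $n$ homogeneous generators. In this case $K$ is an affine noetherian domain whose units are scalars, and it is Artin-Schelter regular of global dimension $n$. Moreover, a Hopf subalgebra of dimension $n$ equals $K$, since on applying $\gr_c$ the inclusion gives a surjection between unipotent groups of the same dimension.

\subsection{Yetter-Drinfeld modules}
Let $\cY=\cY(K)$ be the category of left Yetter-Drinfeld modules over a Hopf algebra $K$. Its objects are the left modules and comodules $X$ whose coaction $\rho(x)=x_{-1}\ot x_0$ satisfies
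$$\rho(fx)=f_1x_{-1}S(f_3)\ot f_2x_0.$$
An object is \emph{locally finite} if it is a union of finite dimensional subobjects. Let $A\in\cY$ denote $K$ with the action $\ad$ and the coaction $\Delta$.

The forgetful functor from $\cY$ to $K$-modules has the exact right adjoint $V\mapsto K\ot V$, with coaction $\Delta\ot\id$ and action $f(a\ot v)=f_1aS(f_3)\ot f_2v$. For $X\in\cY$, the map $a\ot x\mapsto ax_{-1}\ot x_0$ identifies $A\ot X$ with the value of this adjoint at $X$. Therefore
\begin{equation}\label{E1}\tag{E1.3.1}
\Hom_\cY(X,A)\cong\Hom_K(X,k),\qquad \Ext^i_\cY(k,A\ot X)\cong\Ext^i_K(k,X).
\end{equation}

\subsection{The infinitesimal dual}\label{sec1.4}
For $H\in\cN$ define
$$K=K(H):=\bigcup_{j\ge0}(H/\fm^{j+1})^*\subseteq H^\circ.$$
Since $\Delta(\fm^j)\subseteq\sum_i\fm^i\ot\fm^{j-i}$ and $S(\fm)=\fm$, this is a Hopf subalgebra of $H^\circ$. It separates the points of $H$, and $K^*$ is the $\fm$-adic completion of $H$.

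\begin{lemma}\label{lemdual}
Let $H\in\cN$. Then $H$ is an Ore domain, and $K$ is a connected Hopf algebra with $S^2=\id$, $K_j=(H/\fm^{j+1})^*$ and $\GKdim K\le\GKdim H$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.4]{GZ}, $\bigoplus\fm^j/\fm^{j+1}\cong U(\fn)$ for a positively graded Lie algebra $\fn$ with $\dim\fn\le\GKdim H$. So $H$ is a domain, and it is Ore by \cite[Theorem 4.12]{KL}. The coradical filtration of $K$ is orthogonal to the powers of the radical of the local algebra $K^*$. Hence $K_j$ is as stated, and $\dim K_j$ has growth degree $\dim\fn$.
\end{proof}

The algebra $K$ acts on $H$ by $f\hit x=x_1\langle f,x_2\rangle$. More generally, right $H$-comodules are the same as locally finite left $K$-modules whose matrix coefficients lie in $H$. Locally nilpotent right $H$-modules are the same as left $K$-comodules, through $x\ra h=\langle x_{-1},h\rangle x_0$. Under these identifications the compatibility condition defining $\cY(K)$ becomes
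\begin{equation}\label{E2}\tag{E1.4.1}
(w\ra h)_0\ot(w\ra h)_1=w_0\ra h_2\ot S(h_1)w_1h_3,
\end{equation}
where $w\mapsto w_0\ot w_1$ is the $H$-coaction. This is the condition defining right Yetter-Drinfeld modules over $H$. It holds for $H$ itself, with the adjoint action and the coaction $\Delta$.

\begin{lemma}\label{lemcoinv}
Let $H\in\cN$ and let $B$ be a Hopf subalgebra. Use bars for images in $H/B^+H$. If $x_1\ot\bar x_2=x\ot\bar1$, then $x\in B$.
\end{lemma}

\begin{proof}
Both $B$ and $H$ are Ore domains; let $Q(B)\subseteq Q(H)$ be their division rings of fractions. The map $H\ot H/B^+H\to H\ot_BH$, $y\ot\bar z\mapsto yS(z_1)\ot z_2$, is well defined. It shows that $1\ot x=x\ot1$ in $H\ot_BH$, and hence in $Q(H)\ot_{Q(B)}Q(H)$. So $x\in Q(B)$, and $xb\in B$ for some nonzero $b\in B$.

Put $M=H/B$, and let $B$ act diagonally on the right of tensor products. The module $M\ot B$ is free. Now $Q(H)$ is a direct sum of copies of $Q(B)$, which is a directed union of free $B$-modules. So $M\ot H\subseteq M\ot Q(H)$ is torsion-free. The image of $\Delta(x)$ in $M\ot H$ is killed by $b$, and is therefore zero. Applying $\id\ot\epsilon$ gives $x\in B$.
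\end{proof}

\section{Involutory connected Hopf algebras}\label{sec2}

In this section $K$ is any connected Hopf algebra with $\GKdim K=n<\infty$.

\subsection{Dequantization}
We first state what we need from Etingof-Kazhdan theory. For algebras it is in \cite{EK2,EE}. For modules it is \cite[Theorem 4.1]{EK6}, in the universal form given in \cite[\S6]{ATL}. All $k[[\hbar]]$-modules below are topologically free.

\smallskip
\noindent(EK) \emph{There are mutually inverse constructions between}
\begin{enumerate}
\item[(i)] \emph{Lie bialgebras $\fb$ over $k[[\hbar]]$ together with a Drinfeld-Yetter module, the cobracket and coaction being divisible by $\hbar$;}
\item[(ii)] \emph{quantized enveloping algebras $U$ together with an admissible Yetter-Drinfeld module.}
\end{enumerate}
\emph{As a $k[[\hbar]]$-module, $U$ is the completed symmetric algebra of $\fb$, with the usual unit and counit, and the underlying space of the module is unchanged. Both constructions, and natural isomorphisms making them compatible with tensor products of modules, are given by universal formulas.}
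\smallskip

Here a \emph{universal formula} is an $\hbar$-adically convergent series, with rational coefficients, of acyclic composites of structure maps and permutations of tensor factors. A module is \emph{admissible} if its coaction has coefficients in
$$U'=\{u\in U:(\id-\epsilon)^{\ot r}\Delta^{(r)}(u)\in\hbar^rU^{\ot r}\text{ for all }r\}.$$
For finite dimensional $\fb$, a Drinfeld-Yetter module is a module over the double $\fb\oplus\fb^*$, with $\fb^*$ acting by contraction with the coaction.

Suppose that a finite dimensional Lie algebra $\fd$ is the vector space direct sum of subalgebras $\fq$ and $\fg$, with $\fg$ acting nilpotently on $\fd$. Let $\cM$ be the category of $\fd$-modules which are locally nilpotent over $U(\fg)$, and let $N$ be the unipotent group with Lie algebra $\fg$. For a $\fq$-module $V$, let $I(V)$ be the locally nilpotent part of $\Hom_\fq(U(\fd),V)$. Restriction to $U(\fg)$ identifies $I(V)$ with $\cO(N)\ot V$. So $I$ is an exact right adjoint to the restriction functor from $\cM$ to $\fq$-modules. For $Y\in\cM$, the natural map $I(k)\ot Y\to I(Y)$ sends $\varphi\ot y$ to the function $\gamma\mapsto\varphi(\gamma)\gamma y$ on $N$, and so is bijective. Hence
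\begin{equation}\label{E3}\tag{E2.1.1}
\Hom_\cM(Y,I(k))\cong\Hom_\fq(Y,k),\qquad\Ext^i_\cM(k,I(k)\ot Y)\cong\mathrm H^i(\fq,Y).
\end{equation}

\begin{proposition}\label{propEK}
There exist $\fd=\fq\oplus\fg$ as above, with $\dim\fq=n$, and an equivalence $\Theta:\cY(K)\to\cM$ which preserves underlying vector spaces, such that:
\begin{enumerate}
\item[(1)] $\Theta k=k$ and $\Theta(X\ot Y)\cong\Theta X\ot\Theta Y$;
\item[(2)] $\Theta A\cong I(k)$;
\item[(3)] $\Ext^i_K(k,X)\cong\mathrm H^i(\fq,\Theta X)$ for all $X\in\cY(K)$ and all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: filtrations.} Let $y_1,\dots,y_n\in K^+$ lift homogeneous generators of $\gr_cK$, of degrees $w_1,\dots,w_n$. The ordered monomials in the $y_i$ are a basis of $K$. Give $y_i$ weight $w_i-1$, and let $F_d$ be the span of the ordered monomials of weight at most $d$. Then $K_j^+\subseteq F_{j-1}$, and those monomials in $K_j^+$ which have weight $j-1$ are linear. We have
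$$[y_i,y_l]\in K^+_{w_i+w_l-1},\qquad \Delta(y_i)-y_i\ot1-1\ot y_i\in\sum_{a+b=w_i}K_a^+\ot K_b^+.$$
It follows, by straightening words, that $F$ is a Hopf algebra filtration. It also follows that $\gr_FK$ is the enveloping algebra of the $n$-dimensional Lie algebra spanned by the classes of the $y_i$, and that these classes are primitive. So the completion $U$ of $\bigoplus_d\hbar^dF_d$ is a quantized enveloping algebra. The reduced $r$-fold coproduct of an element of $K_j$ has weight at most $j-r$, so $\hbar^jK_j\subseteq U'$.

For $X\in\cY$ put $X_j=\rho^{-1}(K_j\ot X)$. This is an exhaustive filtration, and $\rho(X_j)\subseteq\sum_iK_i\ot X_{j-i}$. We claim that $K_i^+X_j\subseteq X_{i+j-1}$. Let $f\in K_i^+$ and $x\in X_j$, and split the middle factor of $\Delta^{(3)}(f)\in K^{\ot 3}$ according to $K=k\oplus K^+$. In the formula for $\rho(fx)$, the part with middle factor in $K^+$ lies in $K_{i+j-1}\ot X$. The other part is $\ad(f)(x_{-1})\ot x_0$, which lies there too since $\gr_cK$ is commutative. This proves the claim. Thus the completion of $\bigoplus_j\hbar^jX_j$ is an admissible Yetter-Drinfeld module over $U$.

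\emph{Step 2: specialisation.} Apply (EK), giving $\hbar$ degree $1$. Universal formulas preserve degrees, and our Rees modules live in nonnegative degrees. So only finitely many terms of a formula are nonzero on a given homogeneous element, and we may put $\hbar=1$. We obtain an $n$-dimensional Lie bialgebra $\fq\subseteq K^+$ with an $\mathbb N$-filtration, which is preserved by the bracket and strictly lowered by the cobracket. Each $X\in\cY$ becomes a filtered Drinfeld-Yetter module $\Theta X$, whose coaction strictly lowers the filtration.

Put $\fg=\fq^*$ and let $\fd=\fq\oplus\fg$ be the double. Choose a basis of $\fq$ adapted to the filtration, with degrees $d_i\ge0$, and give the dual basis of $\fg$ the degrees $-1-d_i$. Then $\fd$ is a filtered Lie algebra and $\Theta X$ is a filtered $\fd$-module. As $\fg$ has negative degree, it acts nilpotently on $\fd$, and $\Theta X\in\cM$.

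Conversely, every $Y\in\cM$ is a quotient of a direct sum of modules $U(\fd)/U(\fd)\fg^j$. The filtration induced on each of these is bounded below, by the PBW theorem. After shifting, $Y$ acquires a compatible $\mathbb N$-filtration, and (EK) applied to its Rees module makes $Y$ an object of $\cY$. In both directions the new structure maps are finite sums on each vector. They do not depend on the filtration, and they commute with every linear map which commutes with the old structure maps. So $\Theta$ is an equivalence. Part (1) follows in the same way from the last sentence of (EK).

\emph{Step 3: invariant functionals.} We claim that $K^+X=\fq X$ for $X\in\cY$. Consider an acyclic composite of Lie bialgebra and module operations from $\fq^{\ot r}\ot X$ to $X$, with $r\ge1$. Its last operation must be the action, since every other operation has an output in $\fq$. As $K^+=\bigoplus_{r\ge1}S^r(\fq)$, this gives $K^+X\subseteq\fq X$.

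Conversely, let $\varphi\in X^*$ vanish on $K^+X$. Composition with any structure map of $K$ or of $X$ takes a functional of the form $\epsilon^{\ot r}\ot\varphi$ to another of this form. So $\varphi$ composed with a universal formula $K\ot X\to X$ is a multiple of $\epsilon\ot\varphi$. Hence $\varphi(\fq X)=0$, and the claim is proved.

Thus $\Hom_K(X,k)=\Hom_\fq(\Theta X,k)$. Part (2) follows from \eqref{E1}, \eqref{E3} and Yoneda's lemma. Part (3) follows from (1), (2) and the same two formulas.
\end{proof}

\subsection{A lemma on Lie algebras}

\begin{lemma}\label{lemLie}
Let $\fd=\fq\oplus\fg$ be as above, with $\dim\fq=n$. Suppose that there is a one-dimensional module $k_\lambda\in\cM$ with $\lambda(x)=\tr(\ad x|_\fq)$ for all $x\in\fq$. Then:
\begin{enumerate}
\item[(1)] $I(k)$ is a locally finite $\fd$-module;
\item[(2)] $\fd=\fq+\rad\fd$, where $\rad\fd$ is the solvable radical.
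\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $I(k)\cong\cO(N)$ is a subalgebra of $U(\fd)^*$ on which $\fd$ acts by derivations. So its locally finite vectors form a subalgebra.

Let $W=\Lambda^n\fd\ot k_{-\lambda}\in\cM$, and let $v$ span $\Lambda^n\fq\ot k_{-\lambda}$. By hypothesis $\fq v=0$. Evaluation at $v$ therefore gives a $\fd$-map $W^*\to I(k)$, which sends $\psi$ to the function $\gamma\mapsto\psi(\gamma^{-1}v)$. Let $N'$ be the stabiliser of $v$ in $N$. Orbits of unipotent groups on affine varieties are closed \cite{Ro}, so these functions generate $\cO(N'\backslash N)$. Hence this subalgebra consists of locally finite vectors.

Let $\fg'$ be the Lie algebra of $N'$. It stabilises the line $\Lambda^n\fq$, so $[\fg',\fq]\subseteq\fq$. Consequently each $\xi\in\fg'$ defines a $\fd$-module endomorphism of $I(k)$ by $(\xi*\varphi)(u)=\varphi(\xi u)$. On $\cO(N)$ this is infinitesimal left translation. Let $I_j$ be the common kernel of all products of $j$ such endomorphisms. The $I_j$ are $\fd$-submodules with union $I(k)$, and $I_1=\cO(N'\backslash N)$. The products of $j$ basis elements of $\fg'$ embed $I_{j+1}/I_j$ in a finite direct sum of copies of $I_1$. So each $I_j$ is locally finite.

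(2) Put $\fp=\fq+\rad\fd$, and let $J\subseteq I(k)$ be the submodule of functionals vanishing on $\fp U(\fd)$. Since $\fd=\fp+\fg$, we have $J\cong\cO(N''\backslash N)$ with $N''=\exp(\fg\cap\fp)$. The ideal $\rad\fd$ acts as zero on $J$, so $J$ is completely reducible by (1). Each simple summand contains a nonzero $\fg$-invariant, and the only $\fg$-invariants in $\cO(N)$ are the constants. Hence $J=k$, so $\fg\subseteq\fp$.
\end{proof}

\subsection{Local finiteness}
Part (1) of the next result contains Theorem \ref{thmE}.

\begin{theorem}\label{thmK}
Suppose that the antipode of $K$ satisfies $S^2=\id$.
\begin{enumerate}
\item[(1)] $A$ is a locally finite object of $\cY$.
\item[(2)] Suppose that some locally finite $X\in\cY$ has $k$ as a subobject and satisfies $\Ext^3_K(k,X)=0$. Then every finite dimensional simple object of $\cY$ has dimension one.
\end{enumerate}
\end{theorem}

\begin{proof}
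(1) Let $\alpha$ be the character by which $K$ acts on the right of the one-dimensional space $\Ext^n_K(k,K)$, and let $L$ be the left module with character $\alpha$. As $K$ has global dimension $n$,
$$\Ext^n_K(k,L)\cong\Ext^n_K(k,K)\ot_KL\ne0.$$
By \cite[Theorem 0.6]{BZ}, $S^4$ is the composite of an inner automorphism, the right winding automorphism of $\alpha$, and the inverse of the left winding automorphism of $\alpha$. Since $S^2=\id$ and the units of $K$ are scalars, the two winding automorphisms agree. That is, $\alpha(f_1)f_2=f_1\alpha(f_2)$ for all $f\in K$. This says that $L$, with the trivial coaction, is an object of $\cY$.

Write $\Theta L=k_\lambda$. By Proposition \ref{propEK}(3), $\mathrm H^n(\fq,k_\lambda)\ne0$. This space is the space of coinvariants of $k_\lambda\ot\Lambda^n\fq^*$, so $\lambda(x)=\tr(\ad x|_\fq)$ for $x\in\fq$. Now apply Lemma \ref{lemLie}(1) and Proposition \ref{propEK}(2).

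(2) Let $\fl$ be a Levi subalgebra of $\fq$. Using the projection $\fq\to\fl$ and the inclusion $\fl\to\fq$, we obtain maps
$$\mathrm H^3(\fl,k)\to\mathrm H^3(\fq,k)\to\mathrm H^3(\fq,\Theta X)\to\mathrm H^3(\fl,\Theta X).$$
Their composite is induced by the inclusion $k\subseteq\Theta X$. This inclusion splits over $\fl$ because $\Theta X$ is locally finite, so the composite is injective. But $\mathrm H^3(\fq,\Theta X)=0$ by Proposition \ref{propEK}(3). A nonzero semisimple Lie algebra has nonzero third cohomology, so $\fl=0$. By Lemma \ref{lemLie}(2), $\fd$ is solvable, and the assertion follows from Lie's theorem.
\end{proof}

\begin{remark}
The hypothesis on $S$ is needed. Let $K$ be generated by $x,y,z$ with $[y,x]=x$, $[y,z]=z$ and $[z,x]=x^2$. Take $x$ and $y$ primitive and $\Delta(z)=z\ot1+1\ot z+2x\ot y$. Then $K$ is connected of dimension $3$, with $S^2(z)=z+2x$ and $\ad(z)x^j=jx^{j+1}$.
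\end{remark}

\section{The adjoint action of a residually nilpotent Hopf algebra}\label{sec3}

In this section $H\in\cN$ and $K=K(H)$.

\subsection{The locally finite part}
Call a finite dimensional right Yetter-Drinfeld module over $H$ \emph{nilpotent} if it is killed by a power of $\fm$. These modules are closed under direct sums, tensor products and duals. So their comodule coefficients span a Hopf subalgebra $B$ of $H$. For $a\in K$ and $h\in H$ put
$$\kappa_a(h)=\langle a,h_2\rangle\,S(h_1)h_3.$$

\begin{lemma}\label{lemB}
\begin{enumerate}
\item[(1)] $A$ is a union of nilpotent Yetter-Drinfeld modules over $H$.
\item[(2)] Each $\kappa_a$ has image in $B$ and vanishes on a power of $\fm$.
\item[(3)] For $x\in H$ the following are equivalent: $x\in B$; $x\ra\fm^j=0$ for some $j$; $\dim(x\ra H)<\infty$.
\end{enumerate}
\end{lemma}

The locally finite part of the adjoint action is a coideal subalgebra in any Hopf algebra \cite{KLNY}. The point of (3) is that here it is a Hopf subalgebra.

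\begin{proof}
(1), (2) By Theorem \ref{thmK}(1), $a$ lies in a finite dimensional subobject $Y$ of $A$, say with $Y\subseteq K_j$. Put $\kappa'_a(h)=\langle a,h_2\rangle h_1S(h_3)$. Then
$$\langle\ad(f)a,h\rangle=\langle f,\kappa'_a(h)\rangle\qquad(f\in K,\ h\in H).$$
Every functional on $Y$ is given by some $h\in H$. So all matrix coefficients of the $K$-module $Y$ lie in $H$, and (1) follows from \S\ref{sec1.4}. The same formula shows that $\kappa'_a(H)\subseteq B$ and $\kappa'_a(\fm^{j+1})=0$. Since $\kappa_a=S\circ\kappa'_{S(a)}\circ S$, this proves (2).

(3) Let $W$ be a nilpotent Yetter-Drinfeld module and $w\in W$. From \eqref{E2} and $S^2=\id$ we get
$$w_0\ot(w_1\ra h)=(w\ra h_4)_0\ra S(h_2)\ot S(h_1)h_3\,(w\ra h_4)_1.$$
The entries of the matrices by which $h$ and $S(h)$ act on $W$ are, as functions of $h$, elements of $K$. So if $c$ is a coefficient of $W$, then $h\mapsto c\ra h$ is a finite sum of maps
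$$h\mapsto\kappa_a(h_1)\langle b,h_2\rangle\,c',\qquad a,b\in K,\ c'\in B.$$
By (2), each of these vanishes on a power of $\fm$. Thus the first condition implies the second, which clearly implies the third.

Suppose that $x\ra H$ is finite dimensional. The subcomodule $W$ of $H$ which it generates is finite dimensional, and is stable under $\ra$ by \eqref{E2}. We have $W\ra\fm^j\subseteq W\cap\fm^j$, which is zero for large $j$. So $W$ is nilpotent, and $x=\epsilon(x_1)x_2$ is one of its coefficients.
\end{proof}

\subsection{The cocommutative quotient}

\begin{theorem}\label{thmad}
Suppose that $H\in\cN$ satisfies condition {\rm(b)} of Theorem {\rm\ref{thmD}}. Then the adjoint action of $H$ is locally nilpotent.
\end{theorem}

\begin{proof}
We must show that $B=H$. By Lemma \ref{lemB}(3), $B$ is stable under $\ra$. The identity $bh=h_1(b\ra h_2)$ gives $B^+H\subseteq HB^+$, and applying $S$ gives equality. So $\bar H=H/B^+H$ is a Hopf algebra.

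By Lemma \ref{lemB}(2), $\kappa_a(h)$ has image $\langle a,h\rangle1$ in $\bar H$. Since $K$ separates the points of $H$, this means that $h_2\ot\overline{S(h_1)h_3}=h\ot1$. Equivalently,
\begin{equation}\label{E4}\tag{E3.2.1}
h_1\ot\bar h_2=h_2\ot\bar h_1\qquad(h\in H).
\end{equation}
In particular $\bar H$ is cocommutative, so $\bar H=U(\mathfrak z)\#k\Lambda$ for a Lie algebra $\mathfrak z$ and a group $\Lambda$ \cite[\S5.6]{Mo}. As $\bar H$ is affine of finite Gel'fand-Kirillov dimension, $\mathfrak z$ is finite dimensional and $\Lambda$ is finitely generated of polynomial growth. By Gromov's theorem \cite{Gr}, $\Lambda$ is nilpotent-by-finite, and hence residually finite. But $k\Lambda$ is a factor Hopf algebra of $H$, so $\Lambda=1$ by (b).

Thus $\bar H=U(\mathfrak z)$. The terms $U_j$ of its PBW filtration are finite dimensional and stable under the adjoint action. Consider the injective map $\pi:H\to H\ot\bar H$, $x\mapsto x_1\ot\bar x_2$. By \eqref{E4},
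$$\pi(x\ra h)=S(h_2)x_1h_3\ot\overline{S(h_1)x_2h_4}=(x_1\ra h_1)\ot(\bar x_2\ra\bar h_2).$$
So $\pi$ is a module map, and the $H^{(j)}:=\pi^{-1}(H\ot U_j)$ are submodules with union $H$.

For $u\in U_j$ we have $\Delta(u)-1\ot u\in\bar H\ot U_{j-1}$. By coassociativity, $\pi$ therefore embeds $H^{(j)}/H^{(j-1)}$ in $C\ot U_j/U_{j-1}$, where $C=\{x:\pi(x)=x\ot1\}$. By Lemma \ref{lemcoinv}, $C=B$, which is locally finite. Hence each $H^{(j)}$ is locally finite, and $B=H$ by Lemma \ref{lemB}(3).
\end{proof}

\section{De Rham cohomology and connectedness}\label{sec4}

\subsection{Differential operators}
We identify an algebra $R$ with the algebra of left multiplications in $\End_k(R)$. The following definition is modelled on that of Lunts and Rosenberg \cite{LR}.

\begin{definition}\label{defD}
$\cD(R)$ is the smallest subalgebra $D$ of $\End_k(R)$ which contains $R$ and has the following property: if $T\in\End_k(R)$ and $[T,x]\in D$ for all $x\in R$, then $T\in D$.
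\end{definition}

Note that $\cD(R)$ contains every derivation of $R$. For $R$ affine and commutative it is Grothendieck's ring of differential operators. If $R$ is also smooth, then $\HdR^*(R)$ is the usual de Rham cohomology.

\begin{proposition}\label{propD}
Let $H\in\cN$ have locally nilpotent adjoint action, and put $K=K(H)$. Then $\cD(H)$ is the smash product $H\#K$, with $K$ acting by $\hit$. Consequently $H\cong\cD(H)\ot_Kk$, and for every left $\cD(H)$-module $M$,
$$\Ext^i_{\cD(H)}(H,M)\cong\Ext^i_K(k,M).$$
\end{proposition}

\begin{proof}
For $T\in\End_k(H)$ define $\sigma_T\in\End_k(H)$ by $\sigma_T(h)=T(h_2)S(h_1)$. Since $S^2=\id$, we recover $T$ as $T(h)=\sigma_T(h_2)h_1$. The operator $T(h)=y(f\hit h)$ has $\sigma_T(h)=\langle f,h\rangle y$. Hence $H\#K$ acts faithfully on $H$, and its image $D$ consists of those $T$ for which $\sigma_T$ vanishes on a power of $\fm$.

Let $f\in K_j$. Since $\Delta(f)-1\ot f\in K\ot K_{j-1}$, we have $[f,x]\in HK_{j-1}$ for all $x\in H$. By induction, $D\subseteq\cD(H)$.

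For the reverse inclusion, suppose that $[T,x]\in D$ for all $x\in H$. We must show that $T\in D$. For $x,h\in H$,
\begin{align*}
\sigma_T(xh)&=T(x_2h_2)S(h_1)S(x_1)\\
&=\sigma_{[T,x_2]}(h)S(x_1)+x_2\sigma_T(h)S(x_1)\\
&=\sigma_{[T,x_2]}(h)S(x_1)+\sigma_T(h)\ra S(x).
\end{align*}
Let $V$ be a finite dimensional subcoalgebra which generates $H$. Choose $j$ such that $\sigma_{[T,x]}(\fm^j)=0$ for all $x\in V$. Then
$$\sigma_T(xh)=\sigma_T(h)\ra S(x)\qquad(h\in\fm^j)$$
for all $x\in V$, and hence for all $x\in H$. The left ideal $\fm^j$ has finitely many generators, and their images under $\sigma_T$ are killed by some $\fm^l$ under $\ra$. So $\sigma_T(\fm^{l+j})=0$ and $T\in D$.

The last assertion follows because $H\#K$ is free as a right $K$-module.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem {\rm\ref{thmD}}]
Put $K=K(H)$.

Suppose that (a), (b) and (c) hold. By Theorem \ref{thmad} and \S\ref{sec1.4}, $H$ is an object of $\cY(K)$. It is locally finite, by Lemma \ref{lemB}(3) and its proof, and it has $k$ as a subobject. By (c) and Proposition \ref{propD}, $\Ext^3_K(k,H)=0$. So Theorem \ref{thmK}(2) shows that all composition factors of finite dimensional $K$-submodules of $H$ are one-dimensional. The $K$-submodules of $H$ are its right coideals, and every simple $H$-comodule embeds in $H$. Hence $H$ is pointed. Group-like elements are units, so $H$ is connected by (a).

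Conversely, suppose that $H$ is connected. Then (a) holds by \S\ref{sec1.2}, and (b) holds because factor coalgebras of $H$ are connected. By Theorem \ref{thmad} and Proposition \ref{propD}, it is enough to show that $H$ is an injective $K$-module.

As $H$ is connected, every $H$-comodule is a locally nilpotent $K$-module. By Lemma \ref{lemB}(1) this applies to $A$, so $K^+$ has the Artin-Rees property by \S\ref{sec1.1}. Hence the locally nilpotent part
$$H^\sharp=\bigcup_j\bigl(K/(K^+)^j\bigr)^*$$
of the injective module $K^*$ is injective. Now $H\subseteq H^\sharp$, and $H$ separates the points of $K$. So $K\in\cN$ and $H^\sharp=K(K)$. By Lemma \ref{lemdual}, $H^\sharp$ is a connected Hopf algebra with
$$\GKdim H^\sharp\le\GKdim K\le\GKdim H.$$
Therefore $H=H^\sharp$ by \S\ref{sec1.2}.
\end{proof}

\begin{remark}\label{remSL}
Let $u_{ij}$ be the coordinate functions on $SL_2$. Let $H$ be generated over the central Hopf subalgebra $\cO(SL_2)$ by $x_1,x_2,y_1,y_2$, with
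$$[x_1,x_2]=[y_1,y_2]=0,\qquad[x_i,y_j]=u_{ij}-\delta_{ij}.$$
Take the $y_j$ primitive and $\Delta(x_i)=x_i\ot1+\sum_lu_{il}\ot x_l$. Then $H\in\cN$, its units are scalars, and its abelianization is a polynomial algebra. Its finite dimensional simple modules are one-dimensional, since the Weyl algebra has no nonzero finite dimensional module. So (a) and (b) hold, but $H$ is not connected. In particular, Theorem \ref{thmA} cannot be proved just by examining units and applying Lazard's theorem to the abelianization.
\end{remark}

\section{Noncommutative Lazard theorems}\label{sec5}

For an affine Hopf algebra $H$, let $G_H$ be the algebraic group of characters of $H$. Its coordinate ring is the abelianization of $H$. Condition (b) of Theorem \ref{thmD} will be verified through the following observation.

\begin{lemma}\label{lemb}
If $G_H$ is unipotent and every finite dimensional simple $H$-module is one-dimensional, then $H$ satisfies {\rm(b)}.
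\end{lemma}

\begin{proof}
Let $k\Gamma$ be a factor Hopf algebra with $\Gamma$ finite. Its simple modules are one-dimensional, so $\Gamma$ is abelian. Its characters form a finite subgroup of the torsion-free group $G_H$, so $\Gamma=1$.
\end{proof}

\subsection{Finite dimensional modules}
In this subsection and the next, $H=\bigoplus_{i\ge0}H(i)$ is as in Theorem \ref{thmA}. By \cite[Lemma 2.1]{BGZ} we may assume that $\fm=\bigoplus_{i\ge1}H(i)$. By \cite[Theorem 2.2]{BGZ}, $H$ is an affine noetherian domain with $S^2=\id$. So $H\in\cN$, and the units of $H$ are scalars.

The abelianization of $H$ is connected graded, so $G_H$ is unipotent by Lazard's theorem in the form \cite[Theorem 0.1]{BGZ}. The algebra $\bigoplus\fm^j/\fm^{j+1}$ is noetherian, by the proof of Lemma \ref{lemdual}. Hence so is the Rees ring of the $\fm$-adic filtration \cite[Proposition 1.4(1)]{BGZ}, and $\fm$ has the Artin-Rees property.

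\begin{proposition}\label{propsimple}
Every finite dimensional simple $H$-module is one-dimensional.
\end{proposition}

\begin{proof}
Let $M'\not\cong k$ be a finite dimensional simple module. The Artin-Rees property gives $\Ext^1_H(M',k)=0$, and taking duals gives $\Ext^1_H(k,M')=0$. So every finite dimensional module is the direct sum of a nilpotent module and a module with no trivial composition factor. In particular, $\Ext^1_H(k,V)=0$ whenever $V$ is finite dimensional with no nonzero invariants.

Let $M$ be simple of dimension $d$, and let $H$ act on $\End_k(M)$ by $h\cdot T=h_1TS(h_2)$. Since $S^2=\id$, the trace is $H$-linear. So $\End_k(M)=k\oplus\mathfrak{sl}(M)$ as modules, and $\mathfrak{sl}(M)$ has no nonzero invariants by Schur's lemma. Therefore the map
$$\Ext^1_H(k,k)\to\Ext^1_H(M,M)\cong\Ext^1_H(k,\End_k(M))$$
given by tensoring with $M$ is surjective.

Let $Z$ be the affine scheme of algebra maps $H\to M_d(k)$. The group $GL_d\times G_H$ acts on $Z$, by conjugation and by tensoring with characters. By the previous paragraph, the tangent space to $Z$ at $M$ equals the tangent space to the orbit of $M$. So this orbit is open.

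For $t\in k$, let $M_t$ be the module on which $h\in H(i)$ acts as $t^ih$ does on $M$. This defines a morphism $\mathbb A^1\to Z$, with $M_1=M$ and with $M_0=k^d$ a trivial module. Hence $k^d$ lies in the closure of the orbit of $M$.

The points of the affine quotient $Z/\!/GL_d$ are the isomorphism classes of semisimple modules of dimension $d$. The orbits of the unipotent group $G_H$ on this quotient are closed \cite{Ro}. So $k^d\cong\chi\ot M$ for some $\chi\in G_H$. The latter module is simple, so $d=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
We verify the conditions of Theorem \ref{thmD}. We have seen (a), and (b) follows from Proposition \ref{propsimple} and Lemma \ref{lemb}. By Theorem \ref{thmad} and Proposition \ref{propD}, $D:=\cD(H)$ equals $H\#K$, where $K=K(H)$. We prove (c) by comparing $H$ with its completion.

We first show that $D$ is graded. Let $z_1,\dots,z_r$ be homogeneous generators of $H$. Choose $c$ such that each finite dimensional space $K\hit z_i$ lies in degrees at most $c$. For $f\in K_j$,
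$$f\hit(z_{i_1}\cdots z_{i_s})=(f_1\hit z_{i_1})\cdots(f_s\hit z_{i_s}),$$
where $f_1\ot\cdots\ot f_s$ lies in the sum of the spaces $K_{j_1}\ot\cdots\ot K_{j_s}$ with $j_1+\cdots+j_s=j$. In each term at most $j$ of the factors $f_l$ are nonscalar. So $f$ changes degrees by at most $jc$ in either direction. Hence every element of $D$ is a finite sum of homogeneous operators on $H$.

The Euler derivation $E$, which acts on $H(i)$ as $i$, belongs to $\cD(H)=D$. So $D$ is stable under $[E,-]$, and therefore contains the homogeneous components of its elements. Thus $D$ is a $\mathbb Z$-graded algebra and $H$ is a graded $D$-module.

Since $K$ is noetherian, $H=D\ot_Kk$ has a resolution by finitely generated free $D$-modules. By Schanuel's lemma it has a graded such resolution $P_\bullet$. The action of $D$ extends to
$$\widehat H=\prod_iH(i)=K^*.$$
The complex $\Hom_D(P_\bullet,H)$ is the direct sum of its homogeneous subcomplexes, and $\Hom_D(P_\bullet,\widehat H)$ is their direct product. So we have an injection
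$$\HdR^i(H)=\Ext^i_D(H,H)\hookrightarrow\Ext^i_D(H,\widehat H)\cong\Ext^i_K(k,K^*).$$
The last space is zero for $i>0$, because $K^*$ is an injective $K$-module. This proves (c), so $H$ is connected. \qed

\subsection{Structure}
By Theorem \ref{thmA}, the following result contains Corollary \ref{corB}.

\begin{theorem}\label{thmstr}
The conclusions of Corollary {\rm\ref{corB}} hold for every connected $H\in\cN$ with $\GKdim H=n$.
\end{theorem}

\begin{proof}
(1) We may assume that $H\ne k$, so that $K=K(H)\ne k$. By Lemma \ref{lemB}(1), $A/k$ has a finite dimensional simple subobject $X$ in $\cY(K)$, and $X$ is an $H$-comodule. Since $H$ is connected, there is a nonzero $K$-map $X\to k$. So $X$ embeds in $A$, by \eqref{E1}. Every nonzero subcomodule of $A$ contains $1$, so $X\cong k$.

We thus have a nonzero $a\in K^+$ with $\Delta(a)-1\ot a\in K\ot1$ and $\ad(K^+)a\subseteq k$. Applying $\epsilon$ shows that $a$ is primitive and central. Hence $\partial:=a\hit(-)$ is a locally nilpotent derivation of $H$, with
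$$\Delta\partial=(\partial\ot\id)\Delta=(\id\ot\partial)\Delta.$$
So $H':=\ker\partial$ is a connected sub-bialgebra, and thus a Hopf subalgebra.

Choose $x\in\fm$ of least coradical degree with $\langle a,x\rangle=1$. Then $\partial x=1$. If $\partial^{j+1}h=0$, then $h-(\partial^jh)x^j/j!$ is killed by $\partial^j$. It follows that $H=\bigoplus_jH'x^j$. Also $[x,H']\subseteq H'$, since $\partial[x,h]=0$ for $h\in H'$. So $H=H'[x;\delta]$. Now $H'$ is a connected member of $\cN$, of dimension $n-1$ by \cite[Proposition 3.5]{KL}, and we conclude by induction.

(2) The first two assertions follow from Theorem \ref{thmad} and \S\ref{sec1.1}. The third follows from (1), since prime ideals in iterated differential operator rings over $k$ are completely prime \cite{Si}.

(3) By \cite[Theorem 0.5(1)]{BGZ}, $H\cong U(\fn)$ as algebras for some Lie algebra $\fn$. After a winding automorphism, $\fm$ corresponds to $\fn U(\fn)$. Since $\bigcap_j\fm^j=0$, $\fn$ is nilpotent.
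\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Let $H\in\cN$ be connected of dimension $n$, and let $\widetilde H$ be a second Hopf algebra structure on the algebra $H$. By \cite[Lemma 2.1(1)]{BGZ} we may assume that the two counits agree. The antipode $\widetilde S$ is bijective, as $H$ is a noetherian domain \cite{Sk}.

Let $\alpha$ be the character of $\Ext^n_H(k,H)$; it depends only on the augmented algebra $H$. As in the proof of Theorem \ref{thmK}, $\Ext^n_H(k,k_\alpha)\ne0$, and so $\Ext^n_H(k_\alpha^*,k)\ne0$. By Theorem \ref{thmstr}, $\fm$ has the Artin-Rees property. So the minimal injective resolution of $k$ consists of locally nilpotent modules, and hence $\alpha=\epsilon$.

By \cite[Theorem 0.3]{BZ}, both $S^2$ and $\widetilde S^2$ are now Nakayama automorphisms of $H$. Since the units of $H$ are scalars, $\widetilde S^2=S^2=\id$. Thus $\widetilde H\in\cN$.

Conditions (a) and (c) of Theorem \ref{thmD} hold for $H$ and depend only on the algebra, so they hold for $\widetilde H$. The abelianization of $H$ is a connected Hopf algebra, hence a polynomial algebra, so $G_{\widetilde H}$ is unipotent by Lazard's theorem. Finite dimensional simple $H$-modules are one-dimensional, because prime ideals are completely prime. So (b) holds for $\widetilde H$ by Lemma \ref{lemb}, and $\widetilde H$ is connected. \qed

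\subsection{Questions}
Our proofs use both finite growth and residual nilpotence, and they do not settle either of the following.

\begin{question}
Does (CGA) imply (CCA) when $\GKdim H=\infty$?
\end{question}

\begin{question}
Let $\fg$ be any finite dimensional Lie algebra. Is every Hopf algebra structure on $U(\fg)$ connected?
\end{question}

\end{document}
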